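\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\Mb}{\overline{M}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}

\begin{document}
\title{An asymptotic theorem of the cube for algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a cycle asymptotically trivial if it is rationally equivalent to a difference of effective rational cycles of arbitrarily small degree. Modulo such cycles we prove a theorem of the cube in every dimension and every codimension, for arbitrary smooth projective varieties and with the optimal number of factors. On an abelian variety every cycle of nonzero Beauville degree is asymptotically trivial. It follows that every numerically big 1-cycle on a product of curves or an abelian variety is effective in the rational Chow group. We also answer a question of Sebastian on the Beauville components of a subvariety.
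\end{abstract}

\maketitle

\section{Introduction}
The ground field is algebraically closed, of any characteristic, and Chow groups have rational coefficients. A class is \emph{effective} if it is a nonnegative rational combination of classes of subvarieties. Let $X$ be a projective variety with an ample divisor $H$. For $\alpha\in CH_d(X)$ put
\[\|\alpha\|=\inf\Big\{\sum_i|c_i|\,(H^d\cdot Z_i)\ \Big|\ \alpha=\sum_ic_i[Z_i]\text{ in }CH_d(X)\Big\},\]
the $Z_i$ being subvarieties. This is a seminorm, and another choice of $H$ changes it by a bounded factor. We call $\alpha$ \emph{asymptotically trivial} if $\|\alpha\|=0$.

A basic problem on algebraic cycles is to say in what geometric sense a numerically trivial cycle is negligible. Voevodsky \cite[Conj.~4.2]{voe} conjectured that such a cycle is smash nilpotent, meaning that one of its external powers is rationally trivial. Algebraically trivial cycles are smash nilpotent \cite{voe,voisin}, and so are cycles of odd Beauville degree on abelian varieties \cite{ks}. Sebastian \cite{seb} proved the conjecture for 1-cycles on products of curves and on abelian varieties. Ouriachi and Kahn \cite{kahn} traced this to a theorem of the cube: a 1-cycle on a product of three varieties is smash nilpotent if its projections to the products of two factors are.

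Asymptotic triviality is an archimedean counterpart of smash nilpotence. On smooth projective varieties it too is an adequate relation between algebraic and numerical equivalence. It agrees with numerical equivalence exactly when every class which is \emph{big}, that is, numerically in the interior of the effective cone, is effective in the Chow group (Lemma~\ref{eff}). For divisors this is classical. In higher codimension there can be infinitely many independent classes modulo algebraic equivalence above one numerical class, and the numerical theory of positive cones \cite{delv,fl} does not distinguish between them.

We prove a theorem of the cube for this relation, for cycles of every dimension. Let $X=X_1\times\dots\times X_m$ be a product of smooth projective varieties with base points $o_i$. For $I\subset\{1,\dots,m\}$ let $\zeta_I:X\to X$ keep the coordinates in $I$ and replace the others by the base points. Put
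\[\delta_*=\sum_I(-1)^{m-\#I}\zeta_{I*},\qquad\delta^*=\sum_I(-1)^{m-\#I}\zeta_I^*.\]
Our main result is the following.
\begin{theorem*}
Let $\alpha$ be a cycle on $X$ of dimension $d$ and codimension $p$. If $m>2d$, then $\delta_*\alpha$ is asymptotically trivial. If $m>2p$, then $\delta^*\alpha$ is asymptotically trivial. Both bounds are optimal.
\end{theorem*}
The first assertion applies to the modified diagonals of Gross--Schoen \cite{gs} and O'Grady \cite{ogrady}: the $m$-th one, for any smooth projective $d$-fold, is asymptotically trivial when $m>2d$. Voisin \cite{voisin2} proved that it vanishes for large $m$, with a bound depending on the variety. For $p=1$ the classical theorem of the cube says that $\delta^*\alpha=0$. The same exact vanishing for all $p$ would imply Beauville's conjecture \cite{beauville} that $CH^p_s(A)=0$ for $s<0$, where
\[CH^p_s(A)=\{\alpha\in CH^p(A)\mid[n]^*\alpha=n^{2p-s}\alpha\text{ for all }n\geq1\}.\]

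On abelian varieties a direct argument gives more.
\begin{theorem*}
Every cycle in $CH^p_s(A)$ with $s\neq0$ is asymptotically trivial. Numerically trivial cycles are asymptotically trivial in each of the following cases:
\begin{enumerate}
\item 1-cycles on products of curves and on abelian varieties;
\item cycles on smooth Fermat hypersurfaces, outside the middle dimension;
\item 1-cycles on the moduli spaces $\Mb_{1,n}$ over $\mathbb{C}$.
\end{enumerate}
\end{theorem*}
As far as we know, Voevodsky's conjecture is open in general in the last two cases. Our results fall short of that conjecture. We do not know whether asymptotic triviality implies smash nilpotence, so no new case of the conjecture is claimed here. We also leave open the asymptotic statement for $s=0$.

Sebastian \cite[Section 2]{seb} asked whether, for a subvariety $X$ of an abelian variety, the algebraic triviality of a Beauville component $[X]_i$ with $i>0$ forces that of all later ones. A short linkage argument shows that it does not.
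\begin{proposition*}
The generic complex abelian fivefold contains an irreducible surface $X$ such that $[X]_1=0$ and $[X]_2$ is not algebraically trivial.
\end{proposition*}

To prove the main theorem we write $x-o_i$, for all $x\in X_i$ at once, as the image of a divisor $\ell_i$ of relative degree zero on a complete family of integral curves over $X_i$. Families of curves through a moving point are also the tool in \cite{voisin2}. Here it matters that \emph{every} fibre is integral, which we obtain from a theorem of Benoist \cite{benoist}. Both $\delta_*$ and $\delta^*$ are then given by the product $\ell_1\cdots\ell_m$. We show that $t\ell_i$ is a difference of nef divisors which stay bounded along the fibres and grow like $t^2$ along the base; this is a form of the quadratic growth of the N\'eron--Tate height. The product of the $t\ell_i$ scales by $t^m$, whereas its seminorm grows at most like $t^{2d}$, respectively $t^{2p}$. The curves are constructed in Section~\ref{curves}.

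\section{Cycles on products}
In this section $X$ is smooth and projective of dimension $n$, and $H$ is very ample.

\begin{lemma}\label{nef}
Let $q:P\to X$ be a morphism from a projective scheme, $W$ an effective cycle on $P$ of dimension $d+r$, and $N_1,\dots,N_r$ nef $\Q$-Cartier divisors on $P$. Then
\[\|q_*(N_1\cdots N_r\cdot W)\|\leq(q^*H)^d\cdot N_1\cdots N_r\cdot W.\]
\end{lemma}
\begin{proof}
If the $N_i$ are ample, the class on the left is effective and the right side is its degree. In general add to each $N_i$ a small rational multiple $\epsilon$ of an ample divisor. The class changes by a polynomial in $\epsilon$ without constant term, so we may let $\epsilon$ tend to $0$.
\end{proof}

\begin{lemma}\label{adequate}
Correspondences between smooth projective varieties act on Chow groups by bounded operators. Algebraically trivial cycles are asymptotically trivial, and asymptotically trivial cycles are numerically trivial.
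\end{lemma}
\begin{proof}
Pushforward and external product with a fixed variety preserve effectivity and multiply degrees by at most a constant. It remains to bound intersection with a fixed class. By Riemann--Roch, any class is a polynomial in Chern classes of vector bundles, and after twisting by powers of $H$ we may take the bundles to be globally generated. If $V$ is globally generated, the Schur polynomials in its Chern classes preserve effectivity \cite[Example 12.1.7]{fulton}. One of them is $c_r(V)$, and $c_1(V)^r-c_r(V)$ is a nonnegative combination of them. For a subvariety $Z$, the class $c_r(V)\cdot Z$ is therefore effective, of degree at most $\deg(c_1(V)^r\cdot Z)$. This is at most a constant times $\deg Z$, which proves the first assertion.

The degree of a zero-cycle is bounded in terms of its seminorm, so the last assertion follows. Finally, let $D$ be an integral divisor of degree zero on a smooth curve of genus $g$, and $o$ a point. Then $aD+go$ is effective for all $a\geq1$, whence $\|D\|=O(1/a)$. Every algebraically trivial cycle is a combination of images of such divisors under correspondences.
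\end{proof}

Part (a) of the next lemma is the usual projection trick.
\begin{lemma}\label{eff}
\begin{enumerate}
\item[(a)] If $Z$ is an effective cycle of codimension $p$, then $(\deg Z)H^p-Z$ is effective.
\item[(b)] A class $\alpha\in CH^p(X)$ of degree zero is asymptotically trivial if and only if $\alpha+\epsilon H^p$ is effective for all rational $\epsilon>0$.
\item[(c)] All numerically trivial classes in $CH^p(X)$ are asymptotically trivial if and only if all big classes in $CH^p(X)$ are effective.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A finite linear projection $\phi:X\to\PP^n$ is flat. The cycle $\phi^*\phi_*Z-Z$ is effective, and $\phi^*\phi_*Z$ has class $(\deg Z)H^p$.

(b) If $\|\alpha\|=0$, write $\alpha=Z'-Z$ with $Z,Z'$ effective and $\deg Z\leq\epsilon$, and use (a). Conversely, if $\alpha+\epsilon H^p$ is effective, then $\|\alpha\|\leq2\epsilon H^n$.

(c) A big class has the form $Z+\epsilon H^p+\gamma$, with $Z$ effective, $\epsilon>0$ and $\gamma$ numerically trivial. By (b) it is effective if $\|\gamma\|=0$. Conversely, $H^p$ is big by (a). Hence $\gamma+\epsilon H^p$ is big for every numerically trivial $\gamma$, and (b) applies.
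\end{proof}

The geometric input for the main theorem is the following proposition, proved in Section~\ref{curves}.
\begin{proposition}\label{family}
Suppose that $n\geq1$, and let $o\in X$. There exist a flat projective morphism $\pi:\sC\to X$ whose fibres are integral curves, a morphism $f:\sC\to X$, and disjoint relative effective Cartier divisors $E,F\subset\sC$, of degrees $e,e'>0$ over $X$, with the following properties.
\begin{enumerate}
\item[(C1)] $f|_E=\pi|_E$, and $f|_F$ is the constant morphism $o$.
\item[(C2)] Put $\ell=E/e-F/e'$. There are ample divisors $D$ on $\sC$ and $B$ on $X$ such that both divisors
\[D\pm t\ell+t^2\pi^*B\]
are nef for all sufficiently large multiples $t$ of $ee'$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{cube}
Let $X=X_1\times\dots\times X_m$, and let $\alpha\in CH_d(X)=CH^p(X)$.
\begin{enumerate}
\item[(a)] If $m>2d$, then $\|\delta_*\alpha\|=0$.
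\item[(b)] If $m>2p$, then $\|\delta^*\alpha\|=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
If some $X_i$ is a point, both operators vanish. Otherwise apply Proposition~\ref{family} to each $(X_i,o_i)$. Put $P=\prod\sC_i$ and let $\pi,f:P\to X$ be the product morphisms. We keep the names $\ell_i,D_i$ for the pullbacks of these divisors to $P$, and $B_i$ for its pullback to $X$. We claim that
\begin{equation}\label{formula}
\delta_*\alpha=f_*(\ell_1\cdots\ell_m\cdot\pi^*\alpha),\qquad
\delta^*\alpha=\pi_*(\ell_1\cdots\ell_m\cdot f^*\alpha).
\end{equation}
Here $f^*\alpha$ stands for $f^*\alpha\cap[P]\in CH_{d+m}(P)$, which is defined because $X$ is smooth. To see this, put
\[G_I=\prod_{i\in I}E_i\times\prod_{i\notin I}F_i,\qquad e_I=\prod_{i\in I}e_i\prod_{i\notin I}e_i'.\]
The morphism $\pi:G_I\to X$ is finite and flat of degree $e_I$, and $f=\zeta_I\circ\pi$ on $G_I$ by (C1). The projection formula gives
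\[f_*(\pi^*\alpha\cap[G_I])=e_I\zeta_{I*}\alpha,\qquad\pi_*(f^*\alpha\cap[G_I])=e_I\zeta_I^*\alpha.\]
Since $\ell_1\cdots\ell_m\cdot[P]=\sum_I(-1)^{m-\#I}[G_I]/e_I$, we get \eqref{formula}.

Let $t$ be a large multiple of $\prod e_ie_i'$, and put
\[U_i=D_i+t^2\pi^*B_i,\qquad N_i=U_i+t\ell_i.\]
By (C2) the divisors $U_i$, $N_i$ and $2U_i-N_i$ are nef. Let $W$ be an effective cycle on $P$ of dimension $d+m$, and let $q$ be either $f$ or $\pi$. Expand
\[t^m\ell_1\cdots\ell_m=\prod_i(N_i-U_i)\]
and apply Lemma~\ref{nef} to each term. In an intersection number of nef divisors with $W$, replacing $N_i$ by $2U_i$ does not decrease the result. As $\sum_I2^{\#I}=3^m$, we obtain
\begin{equation}\label{estimate}
t^m\|q_*(\ell_1\cdots\ell_m\cdot W)\|\leq3^m(q^*H)^d\cdot\prod_{i=1}^m(D_i+t^2\pi^*B_i)\cdot W.
\end{equation}
The right side is a polynomial in $t^2$. Each term in the coefficient of $t^{2j}$ contains $j$ of the divisors $\pi^*B_i$.

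For (a) we may assume that $\alpha$ is the class of a subvariety $Z$. Take $q=f$ and $W=\pi^*Z$. A product of more than $d$ divisors vanishes on $Z$, so the right side of \eqref{estimate} is $O(t^{2d})$. Thus $\|\delta_*\alpha\|=O(t^{2d-m})$, and we let $t$ tend to infinity.

For (b) write $f^*\alpha$ as a difference of two effective cycles, take $W$ to be either of them, and take $q=\pi$. Each term in the coefficient of $t^{2j}$ now contains $d+j$ divisors pulled back from $X$. It vanishes if $d+j>n$, that is, if $j>p$. Thus $\|\delta^*\alpha\|=O(t^{2p-m})$.
\end{proof}

\begin{remark}
The bounds are optimal. Let $C$ be an elliptic curve and $\alpha=\Delta_C^{\times d}$ on $C^{2d}$, so that $m=2d=2p$. Both $\delta_*\alpha$ and $\delta^*\alpha$ are equal to $(\Delta_C-C\times o-o\times C)^{\times d}$, which has self-intersection $(-2)^d$.
\end{remark}

Write $X_I=\prod_{i\in I}X_i$. Let $p_I:X\to X_I$ be the projection, and $j_I:X_I\to X$ the inclusion given by the base points.
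\begin{corollary}\label{test}
A class $\alpha\in CH_d(X)=CH^p(X)$ is asymptotically trivial under either of the following hypotheses:
\begin{enumerate}
\item[(a)] $p_{I*}\alpha$ is asymptotically trivial whenever $\#I\leq2d$;
\item[(b)] $j_I^*\alpha$ is asymptotically trivial whenever $\#I\leq2p$.
\end{enumerate}
\end{corollary}
\begin{proof}
Use $\delta_*$ and $\delta^*$ also for the operators of the product $X_I$. By inclusion and exclusion,
\[\alpha=\sum_Ij_{I*}\delta_*p_{I*}\alpha=\sum_Ip_I^*\delta^*j_I^*\alpha.\]
Theorem~\ref{cube} deals with the large subsets $I$, and the hypothesis with the small ones. Now apply Lemma~\ref{adequate}.
\end{proof}

\begin{corollary}\label{onecycles}
Let $Y$ be a smooth projective variety which is the image of a product of smooth projective curves under a morphism, for instance an abelian variety. Every numerically trivial 1-cycle on $Y$ is asymptotically trivial, and every big class in $CH_1(Y)$ is effective.
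\end{corollary}
\begin{proof}
On a product of at most two curves, numerically trivial 1-cycles are algebraically trivial. So Corollary~\ref{test} settles the case of a product of curves $X$. If $\phi:X\to Y$ is surjective and $r=\dim X-\dim Y$, then $\phi_*(H^r\cdot\phi^*\alpha)$ is a nonzero multiple of $\alpha$. This gives the first assertion for $Y$. The second follows from Lemma~\ref{eff}.
\end{proof}

\section{Cycles on abelian varieties}
Let $A$ be an abelian variety of dimension $g$. We measure degrees by a symmetric very ample class $\theta$. By \cite{beauville}, $CH^p(A)=\bigoplus_sCH^p_s(A)$, and $[n]_*$ acts on $CH^p_s(A)$ by $n^{2d+s}$, where $d=g-p$.

\begin{theorem}\label{abelian}
If $s\neq0$, every $\alpha\in CH^p_s(A)$ is asymptotically trivial.
\end{theorem}
\begin{proof}
The operators $[2]_*$ and $[2]^*$ preserve effectivity. Since $[2]^*\theta=4\theta$, they multiply degrees by $2^{2d}$ and $2^{2p}$ respectively. Hence
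\[2^{2d+s}\|\alpha\|\leq2^{2d}\|\alpha\|,\qquad2^{2p-s}\|\alpha\|\leq2^{2p}\|\alpha\|.\]
One of these inequalities forces $\|\alpha\|=0$.
\end{proof}

A smooth projective variety is \emph{of abelian type} if its Chow motive is a direct summand of a finite sum of Tate twists of motives of abelian varieties. Cohomology below is \'etale cohomology with coefficients of characteristic zero.
\begin{theorem}\label{type}
Let $X$ be of abelian type and of dimension $n$. Suppose that $H^{2p}(X)$ and $H^{2n-2p}(X)$ are spanned by algebraic classes. Then every numerically trivial class in $CH^p(X)$ is asymptotically trivial, and every big class is effective.
\end{theorem}
\begin{proof}
Write the identity of $X$ as $\sum_jv_j\circ u_j$, where $u_j$ is a correspondence from $X$ to an abelian variety $A_j$ raising codimension by $n_j$. The Chow--K\"unneth projector $\pi_j$ of $A_j$ in degree $2p+2n_j$, constructed in \cite{dm}, projects $CH^{p+n_j}(A_j)$ onto $CH^{p+n_j}_0(A_j)$. Put $\Gamma=\sum_jv_j\circ\pi_j\circ u_j$. By Theorem~\ref{abelian} and Lemma~\ref{adequate}, $\alpha-\Gamma\alpha$ is asymptotically trivial for every $\alpha\in CH^p(X)$. The same is then true of $\alpha-\Gamma^N\alpha$ for all $N$.

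On cohomology, $\Gamma$ is the projector onto $H^{2p}(X)$. By hypothesis this projector is also the class of a cycle $\Gamma'=\sum z_i^\vee\times z_i$, where the $z_i$ and $z_i^\vee$ are cycles giving dual bases. The correspondence $\Gamma-\Gamma'$ is homologically trivial and the motive of $X$ is finite dimensional, so $(\Gamma-\Gamma')^N=0$ for some $N$ by Kimura's nilpotence theorem \cite{kimura}. Now $\Gamma$ preserves the numerically trivial classes and $\Gamma'$ kills them. Therefore $\Gamma^N\alpha=0$ if $\alpha$ is numerically trivial. We conclude with Lemma~\ref{eff}.
\end{proof}

Smooth Fermat hypersurfaces are of abelian type, by the inductive construction of \cite{sk}. Theorem~\ref{type} applies to them whenever $2p\neq n$.

The scaling argument also works in families of elliptic curves, and gives the next result.
\begin{theorem}\label{moduli}
Over $\mathbb{C}$, every numerically trivial 1-cycle on the coarse moduli space $\Mb_{1,n}$ is asymptotically trivial.
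\end{theorem}
\begin{proof}
Let $R\subset CH_1(\Mb_{1,n})$ be the span of the one dimensional strata, and $N$ the space of asymptotically trivial classes. Divisors on $\Mb_{1,n}$ are $\Q$-Cartier, so the classes in $N$ are numerically trivial. By Petersen \cite{petersen}, the span of all strata in the Chow ring maps isomorphically onto the even cohomology. Hence $R$ contains no nonzero numerically trivial class, and it suffices to show that $CH_1(\Mb_{1,n})=R+N$.

We use induction on $n$. For $n\leq3$ the strata span the Chow groups \cite{belorousski}. Let $n\geq4$. The boundary is covered by finite images of $\Mb_{0,n+2}$ and of products $\Mb_{1,a}\times\Mb_{0,b}$ with $a<n$. By \cite{keel}, the Chow groups of $Y\times\Mb_{0,b}$, for any $Y$, are spanned by products of cycles on $Y$ with strata. Any two points of $\Mb_{1,a}$ differ by an asymptotically trivial class, since they lie on an irreducible curve. So by induction every curve in the boundary lies in $R+N$. As $R$ is finite dimensional, $R+N$ is closed for the seminorm. It remains to show that the quotient seminorm vanishes on $CH_1(M_{1,n})$, the quotient of $CH_1(\Mb_{1,n})$ by the curves in the boundary.

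Let $Z\subset M_{1,n}$ be an irreducible curve and put $k=n-1\geq3$. Pass to a finite extension of the function field of $Z$ over which the corresponding pointed curve is defined and has a level 3 structure. Let $C$ be the locus, in the smooth projective model of this field, where the $j$-invariant is finite. We get an elliptic curve $\sE\to C$ with sections $0,P_1,\dots,P_k$. Let $\sE^\circ$ be the open subset of the fibre power $\sE^k$ where the coordinates are distinct and nonzero. The moduli map $\sE^\circ\to M_{1,n}$ is proper, because $C$ is proper over the $j$-line. Restriction followed by pushforward gives
\[\mu:CH_1(\sE^k)\to CH_1(M_{1,n}).\]
Fix a projective compactification of $\sE^k$. On $\sE^\circ$ the moduli map is given by finitely many systems of homogeneous polynomials. So $\|\mu(Y)\|$, for a curve $Y$, is at most a constant times the degree of the closure of $Y$.

For $a\geq1$ let $\sigma_a$ be the section $(aP_1,\dots,aP_k)$. Its degree is a height, and is $O(a^2)$ by the theorem of N\'eron and Tate. Write $[aP_i]$ and $[0]$ for the divisors of these sections, pulled back from the $i$-th factor of $\sE^k$. Sections with a zero coordinate miss $\sE^\circ$, so
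\[\mu(\sigma_a)=\mu\Big(\prod_{i=1}^k([aP_i]-[0])\Big).\]
By Abel's theorem, $[aP_i]-[0]$ differs from $a([P_i]-[0])$ by a divisor pulled back from $C$. Substitute this and expand. Terms with two vertical factors vanish. A term with one vertical factor is a combination of cycles $\sE_c\times z$, where $z$ is a zero-cycle of degree zero on $\sE_c^{k-1}$. These are asymptotically trivial on $\sE_c^k$, so their images under $\mu$ have seminorm zero. We find
\[a^k\|\mu(\sigma_1)\|=\|\mu(\sigma_a)\|=O(a^2).\]
Since $k\geq3$ and $\mu(\sigma_1)$ is a positive multiple of $[Z]$, the theorem follows.
\end{proof}

We turn to Sebastian's question. The components of nonzero degree of a subvariety are subject to no constraint.
\begin{proposition}\label{prescribe}
Let $0<p<g$ and $\alpha\in CH^p(A)$. There exist an irreducible subvariety $X\subset A$ of codimension $p$ and an integer $N>0$ such that $[X]_s=N\alpha_s$ for all $s\neq0$.
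\end{proposition}
\begin{proof}
By Lemma~\ref{eff}(a) there are positive integers $c,N$ such that $c\theta^p-N\alpha$ is the class of a sum of subvarieties. Torsion points are dense in $A$, and translation by them acts trivially on rational Chow groups. Translating repeated summands, we may assume that the sum is a reduced subscheme $Z$.

For large $a$, the sections of $\mathscr{I}_Z(a\theta)$ generate this sheaf and embed $A\setminus Z$. The common zero scheme of $p$ general sections agrees with $Z$ at the generic points of $Z$. Outside $Z$ it is smooth and irreducible of dimension $g-p$, by Bertini's theorem. Let $X$ be the closure of this part. Then $[X]=(a^p-c)\theta^p+N\alpha$, and $\theta^p\in CH^p_0(A)$.
\end{proof}

Fakhruddin \cite[Theorem 4.4]{fakhruddin} proved that, for the generic complex abelian fivefold, $CH^3_2(A)$ is nonzero modulo algebraic equivalence. Applying Proposition~\ref{prescribe} to an algebraically nontrivial class in this group gives the surface of the introduction.

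\begin{question*}
Is every numerically trivial class in $CH^p_0(A)$ asymptotically trivial? Beauville's conjectures predict that such classes vanish. By Theorem~\ref{abelian}, a positive answer would make every big class on an abelian variety effective.
\end{question*}

\section{Constructing the curves}\label{curves}
We prove Proposition~\ref{family} in two steps. The first uses the following theorem of Benoist \cite{benoist}. If $V\subset\PP^N$ is integral of dimension $r\geq2$, the hypersurfaces of degree $a$ whose intersection with $V$ fails to be irreducible and generically reduced of dimension $r-1$ form a set of codimension at least $a-1$.

\begin{lemma}\label{existence}
There exist $\sC,\pi,f,E,F$ as in Proposition~\ref{family} satisfying {\rm(C1)}.
\end{lemma}
\begin{proof}
The first projection $X\times X\times\PP^1\to X$ has the two disjoint sections
\[x\mapsto(x,x,0),\qquad x\mapsto(x,o,\infty).\]
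Let $Y$ be the blow-up along them, with exceptional divisors $\tilde E$ and $\tilde F$. Let $\pi,f:Y\to X$ be induced by the first and second projections. Then $\pi$ is smooth, with irreducible fibres of dimension $n+1$. We have $f=\pi$ on $\tilde E$ and $f=o$ on $\tilde F$. Embed $Y$ in a projective space.

Suppose that a closed subscheme $Y'\subset Y$ is flat over $X$, with integral Cohen--Macaulay fibres of dimension $r\geq2$. Consider the constructible set of pairs $(x,G)$, where $G$ is a hypersurface of degree $n+2$ for which $G\cap Y'_x$ fails to be irreducible and generically reduced of dimension $r-1$. By Benoist's theorem it has codimension at least $n+1>\dim X$. A general $G$ therefore occurs in no such pair. For this $G$, the scheme $G\cap Y'$ is a relative Cartier divisor, hence flat over $X$. Its fibres are irreducible, generically reduced and Cohen--Macaulay, hence integral.

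Starting from $Y$ and cutting $n$ times, we obtain a flat family $\sC\to X$ of integral curves. Each fibre is an intersection of $n$ ample divisors in $Y_x$, so it meets both $\tilde E$ and $\tilde F$. As these are disjoint, it is contained in neither. Thus $E=\tilde E\cap\sC$ and $F=\tilde F\cap\sC$ are relative effective Cartier divisors of positive degree.
\end{proof}

\begin{lemma}
The family of Lemma~\ref{existence} satisfies {\rm(C2)}.
\end{lemma}
\begin{proof}
Let $g$ be the arithmetic genus of the fibres, and fix $r\geq1$ with $re\geq2g$. The line bundle $L=\sO(e'E-eF)$ has class $ee'\ell$ and degree zero on the fibres. For $u\in\mathbb{Z}$ put
\[L_u=L^{u}(rE),\qquad V_u=\pi_*L_u.\]
On an integral curve of arithmetic genus $g$, a line bundle of degree at least $2g$ is globally generated and has no higher cohomology. So $V_u$ is locally free of rank $\rho=re+1-g$, independent of $u$, its formation commutes with base change, and $\pi^*V_u\to L_u$ is surjective.

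We first control $\det V_u$. Put $\lambda(v,w)=c_1(R\pi_*\sO(vE+wF))$. Since $E$ and $F$ are disjoint,
\begin{align*}
\lambda(v,w)-\lambda(v-1,w)&=c_1(\pi_*\sO_E(vE))\\
&=c_1(\pi_*\sO_E)+v\,c_1(\mathrm{Nm}_{E/X}\sO_E(E)),
\end{align*}
and there is a similar formula in $w$. Thus $\lambda$ is a polynomial of degree at most two with coefficients in $CH^1(X)$, and so is $u\mapsto c_1(V_u)$. Let $H$ be very ample on $X$. There is then a constant $c$ such that
\begin{equation}\label{det}
c_1(V_u)+cu^2H\quad\text{is ample for all }u\neq0.
\end{equation}

Next we control the dual of $V_u$. The scheme $T=(r+1)E$ is finite and flat over $X$. The line bundle $L_u(-T)$ has negative degree on each fibre. Since the fibres are integral, it has no sections on them, and $V_u$ is a subbundle of $\pi_*(L_u|_T)$. Duality for $T\to X$ gives a surjection
\[\pi_*(\mathscr{G}\otimes L^{-u}|_T)\longrightarrow V_u^\vee,\qquad\mathscr{G}=\omega_{T/X}\otimes\sO(-rE)|_T.\]
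As $\pi^*H$ is ample on $T$, we can choose $b>0$ such that both $L^{\pm1}(b\pi^*H)$ are ample on $T$. By Serre vanishing on $T$, for large $|u|$ the sheaf $\pi_*(\mathscr{G}\otimes L^{-u}|_T)(b|u|H)$ is $0$-regular with respect to $H$, hence globally generated. So $V_u^\vee(b|u|H)$ is globally generated, and so is its $(\rho-1)$-st exterior power
\[V_u\otimes(\det V_u)^{-1}\otimes\sO((\rho-1)b|u|H).\]

Pull back to $\sC$ and use the surjection $\pi^*V_u\to L_u$. We find that
\[uee'\ell+rE-\pi^*c_1(V_u)+(\rho-1)b|u|\pi^*H\]
is nef for large $|u|$. Add the pullback of \eqref{det}. For a suitable integer $c'>0$ it follows that
\[uee'\ell+rE+c'u^2\pi^*H\]
is nef for large $|u|$. Take $t=|u|ee'$ and $B=c'H$, and let $D$ be an ample divisor such that $D-rE$ is ample. This gives (C2) for both signs.
\end{proof}

\end{document}
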